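\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,times}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\im}{\mathrm{i}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fE}{\mathfrak{E}}

\begin{document}
\begin{center}
{\Large\bf Unique Identification of Conducting Objects from Generalised Polarizability Tensors at a Single Frequency}\\[2mm]
Claude. Autonomous unpublished manuscript
\end{center}

\section*{Abstract}
We prove that the generalised polarizability tensors of the eddy current model, taken at one frequency, uniquely determine a conducting object made of finitely many homogeneous materials with piecewise analytic interfaces. The outer shape, the cavities, the internal interfaces, which may have edges and corners, and the conductivity and permeability of every part are all unknown. For a general outer shape we use the generalised magnetic polarizability tensors together with their counterparts for the electric field. If the surface contains a flat or spherical patch, and the object is not a ball, the magnetic tensors alone suffice. The excitation is purely inductive, so the Runge approximation on which classical uniqueness proofs rest can fail. We replace it by a dimension count.

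\medskip
\noindent{\em MSC: 35R30, 35Q61, 78A46}

\medskip
\noindent{\bf Keywords:} Polarizability Tensors; Eddy Currents; Uniqueness; Metal Detection; Interior Transmission Problem

\section{Introduction}

A metal detector excites a hidden conductor with a low frequency magnetic field and records the response in the surrounding air. The same experiment underlies non-destructive testing, magnetic induction tomography and electromagnetic sounding of the Earth. In each case one would like to know whether the measurements single out the conductor, including its interior, since a threat and a harmless item may have similar casings and differ only in their contents.

For a small homogeneous object at $z$, Ammari, Chen, Chen, Garnier and Volkov~\cite{ACCGV} found the leading term of the magnetic field perturbation. Ledger and Lionheart expressed it through the rank 2 magnetic polarizability tensor (MPT)~\cite{LL15} and then obtained a complete expansion~\cite{LL18} of the form
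\begin{equation}\label{eq:LL}
(H-H_0)(x)\sim\sum_{m,l\ge0}D_x^{2+m}G(x,z)\,\fM^{(m,l)}\,D^lH_0(z),\qquad G(x,z)=\frac1{4\pi|x-z|},
\end{equation}
where $H_0$ is the background field. The coefficients $\fM^{(m,l)}$ are the generalised magnetic polarizability tensors (GMPTs). They were proposed as a means of separating objects that the MPT cannot distinguish, and their properties are developed in~\cite{LL23}. These works leave open whether the complete collection determines the object.

In electrical impedance tomography the corresponding tensors determine the Dirichlet-to-Neumann map~\cite{AK}, so the uniqueness theorems of Kohn and Vogelius~\cite{KV} and Isakov~\cite{Is} become available. For Maxwell's equations, uniqueness was proved by Ola, P\"aiv\"arinta and Somersalo~\cite{OPS}, and by Assylbekov and de Hoop~\cite{AdH} when the permittivity is neglected. These theorems allow arbitrary tangential boundary fields and, hence, the injection of current through the surface.

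Coils in the air cannot inject current. Every field they induce satisfies $n\cdot\sigma E=0$ on the surface, which removes half of the boundary data. The loss can persist in the interior. In a ball made of concentric layers, every induced current is tangential to the spheres $|x|=\text{const}$, so the induced fields are not dense among local solutions. For inductive excitation, Bailey~\cite{Ba} proved uniqueness for radially symmetric conductivities from data at all frequencies. Arnold and Harrach~\cite{AH}, in the time domain, and Chen and Jiang~\cite{CJ}, at one frequency, determined the outer shape of the conductor. The recovery of anomalies inside a conductor is studied in~\cite{CLZ}, using electric field measurements, and in~\cite{TPZ}, using monotonicity. We know of no published uniqueness theorem for the interior of a general multi-material object under inductive excitation.

In this work we prove such a theorem at a single frequency. It involves no symmetry, convexity, genericity, smallness or sign assumption. The idea is as follows. If two different objects have the same response, their fields solve an interior transmission problem on the region where they differ. This problem is elliptic except along finitely many curves, so the fields are controlled by their values near those curves. A thin tube around a curve can carry only $\varepsilon k^2$ independent fields at accuracy $e^{-Ak}$. The background fields of degree at most $k$, however, produce about $k^2$ fields that are independent at this accuracy.

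Several ingredients have precedents. The singular sources used for the outer surface go back to~\cite{Is}. Ellipticity of the Maxwell interior transmission problem is treated in~\cite{CN,HM}, and we prove the local version that we need. The iteration of Caccioppoli's inequality to bound Kolmogorov widths is used in~\cite{BL}, and our determinant argument is akin to the dimension counts of~\cite{CM}. Comparisons of entropy were used by Mandache~\cite{Ma} to prove instability, whereas here they give uniqueness.

Section~\ref{s:config} describes the objects and the model, and Section~\ref{s:tensors} defines the tensors. The main result is stated in Section~\ref{s:main}. The lemmas on which it rests are proved in Section~\ref{s:derive}, except for the one in which the two hypotheses of the theorem are used, which occupies Section~\ref{s:diff}.

\section{Problem configuration}\label{s:config}

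The frequency $\omega>0$ is fixed and $\mu_0$ is the permeability of free space. We write $\|\cdot\|_U$ for the $L^2(U)$ norm. Analytic means real analytic, and ``codimension $m$'' means codimension at most $m$. The object need not be small, so its size is absorbed into its shape $B$.

\begin{definition}\label{d:adm}
An object $(B,\sigma,\mu)$ is admissible if the following hold.
\begin{enumerate}
\item[(a)] $B\subset\R^3$ is a bounded Lipschitz domain with connected exterior $B^c:=\R^3\setminus\overline B$, in which $(\sigma,\mu)=(0,\mu_0)$. Its boundary $\Gamma$ is an analytic surface outside a closed set of zero area.
\item[(b)] There is a compact subanalytic set $S\subset B$ such that $\sigma\ge0$ and $\mu>0$ are constant on each component of $B\setminus S$. Apart from finitely many exceptional points, each point of $S$ is a face point or an edge point. Near a face point, $S$ is an analytic surface. Near an edge point, $S$ consists of finitely many analytic surfaces with boundary, which have a common analytic boundary arc and leave it in distinct directions.
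\item[(c)] A component of $B\setminus S$ with $\sigma=0$ is called a cavity. It has $\mu=\mu_0$, and its boundary is a closed analytic surface that is a connected component of $S$.
\end{enumerate}
The component of $B\setminus S$ adjacent to $\Gamma$ is called the casing.
\end{definition}

Thus $B$ may have any genus, any number of cavities, and any number of inclusions shaped as curvilinear polyhedra, which may touch or be nested. By (c), the casing is conducting, the conductor is connected, and $\sigma>0$ around all edge points and exceptional points.

Let $\cP$ be the space of harmonic polynomials vanishing at the origin. Its subspace $\cP_k$ of polynomials of degree at most $k$ has dimension $k^2+2k$. If $p\in\cP$ has homogeneous parts $p_\ell$, the background fields are
\[
H_0=\nabla p,\qquad E_0=\im\omega\mu_0\sum_\ell\frac{\nabla p_\ell\times x}{\ell+1},
\]
so that $\nabla\times E_0=\im\omega\mu_0H_0$ and $\nabla\cdot E_0=0$, as in the uncurling formula of~\cite{LL18}. The total fields satisfy
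\begin{equation}\label{eq:eddy}
\nabla\times E=\im\omega\mu H,\quad\nabla\times H=\sigma E\quad\text{in }\R^3,\qquad\nabla\cdot E=0\quad\text{in $B^c$ and the cavities},
\end{equation}
with $\int_\Gamma n\cdot E|_+\dif s=0$ and $E-E_0,\,H-H_0=O(|x|^{-1})$. This problem has a unique solution, whose $L^2$ norm on a ball containing $B$ is bounded by a multiple of that of $(E_0,H_0)$~\cite{ABN,AV}. Across an interface, $n\times E$, $n\times H$, $\sigma n\cdot E$ and $\mu n\cdot H$ are continuous. Within one material, $E$ and $H$ are divergence free and their components satisfy
\begin{equation}\label{eq:helm}
\Delta v=\lambda v,\qquad\lambda=-\im\omega\mu\sigma.
\end{equation}

With $h=H-H_0$, integration of $\nabla\times(E-E_0)\cdot\bar h$ by parts gives
\[
\int\sigma|E|^2-\im\omega\int\mu|h|^2=\int\sigma E_0\cdot\bar E+\im\omega\int(\mu-\mu_0)H_0\cdot\bar h.
\]
Since $\sigma E$ is divergence free and compactly supported, a gradient may be added to $E_0$ on the right. Hence, for every polynomial field $A$ with $\nabla\times A=H_0$,
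\begin{equation}\label{eq:energy}
\|H-H_0\|_{\R^3}+\|\sigma E\|_B\le C(\|A\|_B+\|H_0\|_B).
\end{equation}

\section{Generalised polarizability tensors}\label{s:tensors}

Fix $R$ so that the objects under consideration lie in $|x|<R$. Outside this ball, the functions $x\cdot(H-H_0)$ and $x\cdot(E-E_0)$ are harmonic and decay at infinity.

\begin{definition}
For homogeneous harmonic polynomials $p\in\cP$ and $q$, set
\[
\fM(q,p):=\frac1R\int_{|x|=R}q\;x\cdot(H-H_0)\dif s,\qquad
\fE(q,p):=\frac1R\int_{|x|=R}q\;x\cdot(E-E_0)\dif s.
\]
\end{definition}

These numbers do not depend on $R$. For fixed degrees they are bilinear in $(q,p)$, and so define tensors of rank $\deg q+\deg p$. For a homogeneous object and a polynomial background field, (\ref{eq:LL}) is the multipole expansion of $H-H_0$. Each $\fM(q,p)$ is therefore a linear combination of GMPT coefficients, and it carries the harmonic part of the GMPT studied in~\cite{LL23}. The tensors $\fE$ describe the electric field perturbation in the same experiment.

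\begin{lemma}\label{l:data}
If two objects have the same tensors $\fM$, then, for every $p\in\cP$, their magnetic fields agree in the unbounded component of $\R^3\setminus(\overline B_1\cup\overline B_2)$. If they also have the same tensors $\fE$, their electric fields agree there too.
\end{lemma}
\begin{proof}
For $|x|>R$, the difference $H_1-H_2$ is the gradient of a decaying harmonic function. Its radial component has no spherical harmonic coefficients, so the difference vanishes. Then $E_1-E_2$ is also such a gradient, and the same argument applies to it. Analytic continuation completes the proof.
\end{proof}

\section{Unique identification of the object}\label{s:main}

Our main result is the following.

\begin{theorem}\label{t:main}
Let $(B_1,\sigma_1,\mu_1)$ and $(B_2,\sigma_2,\mu_2)$ be admissible objects with the same tensors $\fM$ at one frequency $\omega>0$. Suppose that either
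\begin{enumerate}
\item[(i)] they also have the same tensors $\fE$ at this frequency, or
\item[(ii)] $\partial B_1$ contains an open piece of a plane or of a sphere, and $B_1$ is not a ball.
\end{enumerate}
Then $B_1=B_2$, and $\sigma_1=\sigma_2$ and $\mu_1=\mu_2$ almost everywhere.
\end{theorem}

\begin{proof}
By Lemma~\ref{l:outer}, $B_1=B_2=:B$ and the casings are of the same material. Suppose that the objects differ. Section~\ref{s:region} then constructs a compact set $K\subset B$, containing the region where they differ, and a compact set $Z\subset B$ of dimension at most one. For $p\in\cP$, put
\[
u:=(E_1,H_1,E_2,H_2),\qquad W:=(E_1-E_2,H_1-H_2),\qquad N(p):=\|u\|_{\{|x|<4R\}}.
\]
By Lemma~\ref{l:lower}, there is $A_0$ such that
\begin{equation}\label{eq:m1}
N(p)\le e^{A_0k}\|u\|_K\qquad\text{for all }k\ge1,\ p\in\cP_k.
\end{equation}
Let $A=A_0+1$. Lemma~\ref{l:curves} gives a neighbourhood $Z'$ of $Z$ such that, for all large $k$,
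\begin{equation}\label{eq:m2}
\|u\|_{Z'}\le e^{-Ak}N(p)\qquad\text{on a subspace of $\cP$ of codimension }k^2/2.
\end{equation}
For this $Z'$, Lemma~\ref{l:reduce} gives a seminorm $|W|_*$ of the traces of $W$ on $\partial K$ such that
\begin{equation}\label{eq:m3}
\|u\|_K\le2\|u\|_{Z'}+|W|_*\qquad\text{on a fixed subspace of finite codimension}.
\end{equation}
Finally, under either (i) or (ii), Lemma~\ref{l:W} shows that
\begin{equation}\label{eq:m4}
|W|_*\le e^{-Ak}N(p)\qquad\text{on a subspace of codimension }O(k).
\end{equation}
Since $\dim\cP_k>k^2$, for large $k$ some non-zero $p\in\cP_k$ lies in all three subspaces. It satisfies $0<N(p)\le3e^{-k}N(p)$, which is impossible.
\end{proof}

\begin{remark}
Case (ii) covers cylinders, cones, coins, boxes and flat-based shells, whatever admissible contents they have. The competing object is an arbitrary admissible one. In particular, any finite dictionary of such objects is separated by GMPTs of some finite order at a frequency chosen in advance.
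\end{remark}

\begin{remark}
If $B$ and the casing material are known, not all background fields are needed. It is enough to have the data for $p$ in a subspace $\cP'$ with $\limsup k^{-2}\dim(\cP'\cap\cP_k)>0$, because Lemma~\ref{l:curves} allows $k^2/2$ in (\ref{eq:m2}) to be replaced by $\varepsilon k^2$ for any $\varepsilon>0$.
\end{remark}

\begin{remark}
We do not prove that $\fM$ alone determines the interior for the remaining outer shapes, such as a ball or an ellipsoid. For these the theorem uses $\fE$ as well. Nor does it give a stability estimate, or cover continuously varying materials or conductors that are insulated from the casing.
\end{remark}

\section{Derivation of the estimates}\label{s:derive}

\subsection{Regularity and propagation of smallness}

\begin{lemma}\label{l:analytic}
Let $b$ be a small ball centred at a face point, at an analytic point of $\Gamma$, or at a point on no interface. There are a constant $C$ and a concentric complex ball with the following property. For every solution $(E,H)\in L^2(b)$ of (\ref{eq:eddy}) in $b$, the restriction to each side of the interface extends holomorphically to the complex ball and is bounded there by $C\|(E,H)\|_b$.
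\end{lemma}
\begin{proof}
Away from interfaces this follows from (\ref{eq:helm}). At an interface we have $\sigma_++\sigma_->0$. The fields are smooth up to the interface from each side by the usual div--curl regularity~\cite{We}. (If $\sigma_-=0$, this is applied first to $E_+$, whose normal trace vanishes, and then to $E_-$.) The fields $E_\pm$ solve (\ref{eq:helm}) with the six jump conditions
\[
[n\times E]=0,\qquad[\sigma n\cdot E]=0,\qquad[\mu^{-1}n\times\nabla\times E]=0,\qquad[\nabla\cdot E]=0.
\]
We check the complementing condition. Take a flat interface and decaying harmonic fields $E_\pm$ with a non-zero tangential frequency, and put $d=\nabla\cdot E$. The surface divergence of the third condition gives $[\mu^{-1}\partial_nd]=0$, and with $[d]=0$ this forces $d=0$. Then $\mu^{-1}\nabla\times E=\nabla\psi$ with $\psi$ harmonic and $[\psi]=[\mu\partial_n\psi]=0$, so $\psi=0$. Finally $E=\nabla\phi$ with $\phi$ harmonic and $[\phi]=[\sigma\partial_n\phi]=0$, so $\phi=0$.

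After flattening the interface and folding one side onto the other, we therefore have an elliptic boundary value problem with analytic coefficients. Its smooth solutions are analytic up to the boundary~\cite[Section 6.7]{Mo}. Baire's theorem, applied to the Banach space of solutions, makes the radius and the bound uniform.
\end{proof}

We use two classical facts about a function $v$ that is holomorphic and bounded by $1$ in a complex ball with real centre. The constants $\theta\in(0,1)$ depend only on the geometry and on $\lambda$.
\begin{itemize}
\item[(F1)] If $v$ has $L^2$ norm $\eta$ on a real open subset, then $v$ and its derivatives are $O(\eta^\theta)$ on any smaller concentric ball. This follows from the two-constants theorem and Cauchy's estimates.
\item[(F2)] If $v$ solves (\ref{eq:helm}) and its Cauchy data are $O(\eta)$ on a piece of an analytic surface through the centre, then $v=O(\eta^\theta)$ near the centre. Indeed, (F1) makes the data small in a complex neighbourhood, and the Cauchy--Kovalevskaya solution depends boundedly on such data.
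\end{itemize}
A path in $B$ is called {\em conducting} if it avoids the closed cavities, begins and ends off $S$, and meets $S$ only by crossing it transversally at finitely many face points.

\begin{lemma}\label{l:prop}
Let $v=(E,H)$ solve (\ref{eq:eddy}) in an open set $O$ containing a conducting path from $x$ to $x'$. For each small ball $\beta$ about $x$ there are a ball $\beta'$ about $x'$ and constants $C$ and $\theta\in(0,1)$, independent of $v$, such that
\[
\|v\|_{\beta'}\le C\|v\|_\beta^\theta\|v\|_O^{1-\theta}.
\]
The same holds if the path starts in $B^c$ and enters $B$ at an analytic point of $\Gamma$. If the path leaves $B$ at such a point and ends in $B^c$, it holds with $H$ in place of $v$ on the left.
\end{lemma}
\begin{proof}
Normalise $\|v\|_O=1$. By Lemma~\ref{l:analytic} and (F1), smallness propagates within one material and up to the next interface. If the far side is conducting, the transmission conditions give its traces of $E$ and $H$, and the curl and divergence equations give their normal derivatives. Then (F2) carries the smallness across. If the far side is air, the same argument applies to $H$ alone. Only finitely many steps are needed.
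\end{proof}

\subsection{An estimate where the materials differ}

Let an analytic surface $F$ pass through the centre of a small ball, let $U$ be one of the two halves into which it cuts the ball, and let $U'$ be the corresponding half of a smaller concentric ball.

\begin{lemma}\label{l:face}
Let $X_1,X_2$ be divergence free fields in $U$, smooth up to $F$, with $\Delta X_j=\lambda_jX_j$. Let $a_1,a_2\ge0$ be constants such that either $a_1\ne a_2$, or $a_1=a_2>0$ and $\lambda_1\ne\lambda_2$. Then $\|X_1\|_{H^1(U')}+\|X_2\|_{H^1(U')}\le C\Lambda$, where
\[
\Lambda:=\sum_{j=1}^2\big(\|X_j\|_U+\|\nabla\times X_j\|_U\big)+\|n\times(X_1-X_2)\|_{C^3(F)}+\|n\cdot(a_1X_1-a_2X_2)\|_{C^3(F)}.
\]
\end{lemma}
\begin{proof}
We shrink the half ball at each step. The local div--curl estimate~\cite{ABDG} bounds the $H^1$ norm of a field by the $L^2$ norms of the field, its curl and its divergence, together with the $H^{1/2}(F)$ norm of either its tangential or its normal trace. Hence $Y:=X_1-X_2$ is $O(\Lambda)$ in $H^1$, and it remains to bound $X_2$.

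If $a_1\ne a_2$, then $(a_1-a_2)\,n\cdot X_2=n\cdot(a_1X_1-a_2X_2)-a_1\,n\cdot Y$ is $O(\Lambda)$ in $H^{1/2}(F)$, and the div--curl estimate applies to $X_2$.

If $a_1=a_2>0$, the full trace of $Y$ is $O(\Lambda)$ in $C^3(F)$. Using a vector potential of $\nabla\times X_2$~\cite{ABDG}, write $X_2=\nabla q+V$ with $q$ and $V$ both $O(\Lambda)$ in $H^1$. Since $\Delta Y=\lambda_1Y+(\lambda_1-\lambda_2)X_2$,
\[
-\Delta Y+(\lambda_1-\lambda_2)\nabla q=-\lambda_1Y-(\lambda_1-\lambda_2)V,\qquad\nabla\cdot Y=0.
\]
This is a Stokes system whose right-hand side is $O(\Lambda)$ in $H^1$ and whose Dirichlet data are $O(\Lambda)$ in $H^{5/2}(F)$. Local boundary regularity~\cite[Section IV.5]{Ga} bounds the pressure gradient in $H^1$. As $\lambda_1\ne\lambda_2$, this bounds $\nabla q$ and hence $X_2$.
\end{proof}

Suppose that two objects have constant but different pairs $(\sigma_j,\mu_j)$ in $U$. Then the lemma applies both with $(X_j,a_j)=(H_j,\mu_j)$ and with $(X_j,a_j)=(E_j,\sigma_j)$. Indeed, if $\mu_1=\mu_2$, then $\sigma_1\ne\sigma_2$ and so $\lambda_1\ne\lambda_2$. If $\sigma_1=\sigma_2$, the common value is positive because all insulating regions have $\mu=\mu_0$, and again $\lambda_1\ne\lambda_2$.

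\subsection{The outer surface and the casing}

\begin{lemma}\label{l:outer}
If two admissible objects have the same tensors $\fM$, then $B_1=B_2$ and their casings have the same $\sigma$ and $\mu$.
\end{lemma}
\begin{proof}
Let $\Omega_0$ be the unbounded component of $\R^3\setminus(\overline B_1\cup\overline B_2)$. If $\partial\Omega_0\subset\Gamma_1\cap\Gamma_2$, then $\Omega_0$ is open and closed in each $B_j^c$, so $B_1=B_2$. Thus, if the lemma fails, we can relabel the objects and find an analytic point $x_0$ of $\Gamma_1$ at which the outer side lies in $\Omega_0$ and the two objects have different constant coefficients on the inner side. Let $U\supset U'\supset U''$ be inner half balls at $x_0$. By Lemma~\ref{l:data} and the transmission conditions, the boundary terms in Lemma~\ref{l:face} vanish for $(H_j,\mu_j)$. Hence, for all $p\in\cP$,
\begin{equation}\label{eq:outer}
\|H_1\|_{H^1(U')}\le C\sum_j\big(\|H_j\|_U+\|\sigma_jE_j\|_U\big).
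\end{equation}

For small $t>0$, let $g_t=t^{3/2}G(\cdot,x_0+tn)$, with $n$ the outward normal at $x_0$. Put $A^t=\nabla\times(g_te_3)$ and $H_0^t=\nabla\times A^t=\nabla\partial_3g_t$. By scaling, $A^t\to0$ and $H_0^t\rightharpoonup0$ in $L^2(\R^3\setminus\Omega_0)$ as $t\to0$, while $\|H_0^t\|_{U''}\ge c>0$. The compact set $\R^3\setminus\Omega_0$ has connected complement. By the Runge--Walsh theorem~\cite{Gar}, we can replace $g_t$ by a harmonic polynomial that is within $t$ of it in $C^2$ on this set, which preserves the three properties.

By (\ref{eq:energy}) and linearity, the resulting fields $H_j^t$ and $\sigma_jE_j^t$ are bounded and converge weakly to zero in $L^2(\R^3\setminus\Omega_0)$. Then (\ref{eq:outer}) gives $\|H_1^t\|_{U'}\to0$. On the other hand,
\[
H_1^t-H_0^t=\nabla\times(G*\sigma_1E_1^t)+\nabla\nabla\cdot\big(G*(\mu_1/\mu_0-1)H_1^t\big).
\]
The first term tends to zero in $L^2(U'')$ by compactness. In the second term, the contribution of $U'$ tends to zero by the Calder\'on--Zygmund inequality, and that of $B_1\setminus U'$ does so because its kernel is smooth. Thus $\|H_0^t\|_{U''}\to0$, a contradiction.
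\end{proof}

\subsection{The region where the objects differ}\label{s:region}

From now on, the two objects have the same $B$ and the same casing material, but are not equal. We use the notation $u$, $W$ and $N(p)$ from the proof of Theorem~\ref{t:main}, and put $S=S_1\cup S_2$.

Let $Z$ consist of the points of $S$ near which $S$ is not an analytic surface, together with all edge points and exceptional points of $S_1$ and $S_2$. This set is compact, subanalytic and of dimension at most one~\cite{BM}. Outside a finite set $Z_0\subset Z$, which we take to include the exceptional points, $Z$ is an analytic curve.

Let $T$ be the closure of the union of those components of $B\setminus S$ on which the coefficients of the two objects differ. Let $\Omega$ be the unbounded component of $\R^3\setminus T$, and put $K:=\R^3\setminus\Omega$. Then $T\subset K\subset B$, the set $K$ is compact, and $W$ solves (\ref{eq:eddy}) in $\Omega$ with the common coefficients.

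\begin{lemma}\label{l:geom}
Each $x\in\partial K\setminus Z$ is the centre of a ball that $S$ cuts into an inner half in $K$ and an outer half in $\Omega$. The coefficients of the two objects differ on the inner half. The outer half is joined to the part of the casing next to $\Gamma$ by a conducting path in $\Omega\cap B$.
\end{lemma}
\begin{proof}
The point $x$ lies on $\partial T\subset S$, so $S$ is an analytic surface near $x$. One side lies in $T$. The other side meets $\Omega$, and therefore lies in $\Omega$.

Suppose next that a point of $\Omega\cap B$ is insulating. It then lies in a cavity $D_j$ of each object. If $D_1\ne D_2$, their connected analytic boundaries have no open piece in common. Near every point of $\partial(D_1\cap D_2)$ there is then an open set in which exactly one of the objects conducts. Hence $\partial(D_1\cap D_2)\subset T$, which separates our point from infinity. So $D_1=D_2=:D$. Both objects are homogeneous in a thin outer collar of $D$. They must agree there, since otherwise $\partial D\subset T$. Thus $\overline D$ and its collar lie in $\Omega$.

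As $x\notin\Omega$, it follows that the outer half is conducting. Join it to infinity in $\Omega$, stop the path just before it first meets $\Gamma$, and divert it through the collars of the cavities that it meets. A small perturbation makes it avoid $Z$ and cross $S$ transversally.
\end{proof}

\begin{lemma}\label{l:reduce}
Let $Z'$ be an open neighbourhood of $Z$. There are finitely many small patches $F_i\subset\partial K\setminus Z$ such that, with $|W|_*:=\sum_i\|W\|_{C^3(F_i)}$ and traces taken from $\Omega$, the inequality (\ref{eq:m3}) holds on a subspace of $\cP$ of finite codimension.
\end{lemma}
\begin{proof}
Near a point of $K\setminus Z'$ that is interior to $K$, Lemma~\ref{l:analytic} bounds $u$ piecewise in $H^1$ by $C\|u\|_K$. Near a point of $\partial K\setminus Z'$, apply Lemma~\ref{l:face} on the inner half ball to both $(H_j,\mu_j)$ and $(E_j,\sigma_j)$. By the transmission conditions, its boundary terms are bounded by the outer traces of $W$.

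Finitely many of these neighbourhoods cover the compact set $K\setminus Z'$. The fields with $\|u\|_K+|W|_*\le1$ therefore form a precompact set in $L^2(K\setminus Z')$. Choose a finite rank orthogonal projection that approximates this set to within $1/2$. For those $p$ for which the projection of $u$ vanishes,
\[
\|u\|_K\le\|u\|_{Z'}+\|u\|_{K\setminus Z'}\le\|u\|_{Z'}+\tfrac12\big(\|u\|_K+|W|_*\big).\qedhere
\]
\end{proof}

\begin{lemma}\label{l:lower}
There is a constant $A_0$ for which (\ref{eq:m1}) holds.
\end{lemma}
\begin{proof}
Choose a ball $\beta\subset T\setminus S$. At least one of the objects, say the first, conducts in $\beta$. Let $\Sigma=\{2R<|x|<3R\}$. Green's formula represents $H_0$ in $|x|<R$ by the values of $H_1$ in $\Sigma$, because the decaying part $H_1-H_0$ contributes nothing. Combining this with Lemma~\ref{l:prop} for the first object, we obtain
\[
\|H_0\|_{\{|x|<R\}}\le C\|H_1\|_\Sigma\le C\|u\|_\beta^\theta N(p)^{1-\theta}.
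\]
For $p\in\cP_k$, well-posedness and the growth of polynomials give $N(p)\le e^{Ck}\|H_0\|_{\{|x|<R\}}$. Hence $N(p)^\theta\le Ce^{Ck}\|u\|_K^\theta$.
\end{proof}

\subsection{Counting fields near points and curves}

In this subsection, $v$ is either a solution of the scalar equation (\ref{eq:helm}), or a solution $(E,H)$ of (\ref{eq:eddy}) in a region where $\sigma$ is bounded below by a positive constant.

\begin{lemma}\label{l:ball}
There are $c,n_0>0$, depending only on $\omega$ and on the bounds for the coefficients, with the following property. For every ball $b$ of radius at most $1$ and all integers $L\ge1$ and $n\ge n_0$, the $L^2$ solutions in $b$ have a subspace of codimension $n$ on which
\[
\|v\|_{2^{-L}b}\le e^{-cL\sqrt n}\|v\|_b.
\]
\end{lemma}
\begin{proof}
We first claim that for each $\eta>0$ there is $m$ such that, for every ball $b'$ with $2b'\subset b$, we have $\|v\|_{b'}\le\eta\|v\|_{2b'}$ on a subspace of codimension $m$. Rescale $2b'$ to the unit ball. For (\ref{eq:helm}), the claim follows from the interior $H^1$ estimate. For (\ref{eq:eddy}), write $E=\nabla q+V$, where $q$ and $V$ depend linearly on $E$ and are bounded in $H^1$ by $C\|v\|_{2b'}$. Caccioppoli's inequality for $\nabla\cdot\sigma(\nabla q+V)=0$ gives
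\[
\|E\|_{b'}\le C\big(\|q\|_{2b'}+\|V\|_{2b'}\big).
\]
The right-hand side is small once $q$ and $V$ are orthogonal to sufficiently many Neumann eigenfunctions. The field $H$ is treated in the same way, using $\nabla\cdot\mu H=0$.

Now consider the restriction of solutions from a ball of radius $\rho(1+t)$ to the concentric ball of radius $\rho$, where $0<t\le1$. The smaller ball is covered by $O(t^{-2})$ Whitney balls whose doubles lie in the larger one and have bounded overlap. By the claim, the singular values of this restriction satisfy $s_j\le1/2$ for $j>C_1t^{-2}$. They are all at most $1$.

Put $J=\lfloor(n/8C_1)^{1/2}\rfloor$ and divide each of the $L$ dyadic shells into $J$ shells of equal width. This factors the restriction $\mathcal R$ from $b$ to $2^{-L}b$ into $LJ$ restrictions with $t\ge1/(2J)$. For each of these, $s_j\le1/2$ when $j>n/2$, so $s_1\cdots s_n\le2^{-n/2}$. Horn's inequality~\cite[Chapter II]{GK} states that the product of the first $n$ singular values is submultiplicative under composition. Therefore
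\[
s_n(\mathcal R)^n\le s_1(\mathcal R)\cdots s_n(\mathcal R)\le2^{-nLJ/2},
\]
which proves the lemma.
\end{proof}

\begin{lemma}\label{l:curves}
For all $A,\varepsilon>0$ there is an open neighbourhood $Z'$ of $Z$ such that, for all large $k$, we have $\|u\|_{Z'}\le e^{-Ak}N(p)$ on a subspace of $\cP$ of codimension $\varepsilon k^2$.
\end{lemma}
\begin{proof}
Fix $x\in Z$ and $j\in\{1,2\}$. If $x$ is an edge point or an exceptional point of $S_j$, then $\sigma_j>0$ near $x$ and we take $v=(E_j,H_j)$. Otherwise, Lemma~\ref{l:analytic} extends each component of $(E_j,H_j)$, from each side, to a solution $v$ of (\ref{eq:helm}) in a ball about $x$. In both cases $v$ is linear in $p$ and has norm at most $CN(p)$. Since $A$ and $\varepsilon$ are arbitrary, it is enough to treat each such $v$, and each of finitely many pieces of $Z$, separately.

{\em Points.} If $x\in Z_0$, apply Lemma~\ref{l:ball} with $n=\lfloor\varepsilon k^2\rfloor$ and $cL\sqrt\varepsilon>2A$. This deals with a ball about $x$. What remains of $Z$ is a compact subset of $Z\setminus Z_0$. It therefore suffices to find, at each $x\in Z\setminus Z_0$, an open arc of $Z$, independent of $A$ and $\varepsilon$, which has a neighbourhood with the required property.

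{\em Analyticity along the curve.} Let $Q_r=(-r,r)^3$. We construct a bi-Lipschitz map $\Psi$ from $Q_1$ to a neighbourhood of $x$ that takes the $y_3$ axis to $Z$. It has the property that, if $\tilde v$ is the pull-back of $v$, then
\[
f(z):=\tilde v(\cdot+ze_3)\in L^2(Q_{1/4})
\]
extends holomorphically to a disc $|z|\le z_0$, with $\|f(z)\|\le CN(p)$. For solutions of (\ref{eq:helm}), any small analytic chart that straightens $Z$ will do.

At an edge point, first straighten the edge by an analytic chart. In cylindrical coordinates, the faces are then $\vartheta=\vartheta_i(\rho,y_3)$, where the functions $\vartheta_i$ are analytic and distinct at $\rho=0$. Interpolating linearly in $\vartheta$ between the faces gives a bi-Lipschitz map $\Psi$ under which the materials occupy fixed sectors. Its derivative is analytic in $y_3$, uniformly in $(y_1,y_2)$. Pulled back as one-forms, $E_j$ and $H_j$ satisfy the curl equations in (\ref{eq:eddy}) with positive definite $L^\infty$ matrix coefficients that are uniformly analytic in $y_3$.

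Take $\chi\in C_c^\infty(Q_1)$ with $\chi=1$ on $Q_{1/2}$, and pull back once more by $y\mapsto y+z\chi(y)e_3$, with $z$ small and real. The new coefficients $\sigma_z$ and $\mu_z$ extend holomorphically in $z$ with values in $L^\infty$, and the tangential trace of the electric field on $\partial Q_1$ is unchanged. The problem
\[
\nabla\times\mu_z^{-1}\nabla\times E-\im\omega\sigma_zE=0\quad\text{in }Q_1
\]
with this trace is coercive for $z=0$, and hence for small complex $z$. Its solution and the associated magnetic field are holomorphic in $z$ and bounded by $CN(p)$. For real $z$ they equal $f(z)$ on $Q_{1/4}$, as required.

{\em Interpolation along the curve.} Choose $M$ equally spaced points $z_i\in[-z_0/2,z_0/2]$. Let $r=2^{-L}$ and $I_i=[z_i-r,z_i+r]$, with $L$ large. For $z\in I_i$, the set $\Psi(Q_r+ze_3)$ lies within distance $Cr$ of $\Psi(z_ie_3)$. Applying Lemma~\ref{l:ball} at these $M$ centres gives a subspace of codimension $Mn$ on which
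\[
\|f(z)\|_{Q_r}\le Ce^{-cL\sqrt n}N(p)\qquad\text{for }z\in I_1\cup\dots\cup I_M.
\]
Let $g$ be the Green function of the disc $|z|<z_0$, and put
\[
P(z)=\sum_{i=1}^M\frac1{2r}\int_{I_i}g(z,t)\dif t.
\]
This function is harmonic off the intervals and vanishes on the circle. It satisfies $P\le CL+C_M$ everywhere, and $P\ge cM$ for $|z|\le z_0/2$. Here $c$ and $C$ are independent of $M$ and $L$. Since $\log\|f(z)\|_{Q_r}$ is subharmonic, the maximum principle gives, for $L\ge C_M$ and $|z|\le z_0/2$,
\[
\|f(z)\|_{Q_r}\le C\exp\Big(-cL\sqrt n\,\frac{P(z)}{\sup P}\Big)N(p)\le Ce^{-c'M\sqrt n}N(p),
\]
with $c'$ independent of $M$, $L$ and $n$.

Choose $M$ with $c'\sqrt{\varepsilon M}>2A$, then fix $L$, and take $n=\lfloor\varepsilon k^2/M\rfloor$. The tube $|y_1|,|y_2|<r$, $|y_3|<z_0/2$ is covered by a number of translates of $Q_r$ that does not depend on $k$. The required bound on its image follows for all large $k$.
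\end{proof}

\section{The difference of the two fields}\label{s:diff}

So far only the tensors $\fM$ have been used. Their equality makes $H_1-H_2$ vanish outside $B$, but it still allows a non-zero difference inside the casing that is invisible to a magnetic sensor. Hypothesis (i) excludes such differences. Hypothesis (ii) shows that they depend on a function of only one variable, so there are too few of them to affect the count.

\begin{lemma}\label{l:W}
Under (i), $|W|_*=0$ for all $p\in\cP$. Under (ii), for every $A>0$ and all $k\ge1$, we have $|W|_*\le e^{-Ak}N(p)$ on a subspace of $\cP$ of codimension $O(k)$.
\end{lemma}
\begin{proof}
Under (i), Lemma~\ref{l:data} gives $W=0$ in $B^c$. By Lemmas~\ref{l:prop} and~\ref{l:geom}, $W$ then vanishes on each outer half ball.

Assume (ii). Let $B_0$ be the component of $B\setminus S$ adjacent to $\Gamma$, and let $h=H_1-H_2$. Since $h=0$ in $B^c$, the transmission conditions show that the inner trace of $h$ vanishes at all analytic points of $\Gamma$. At these points $n\cdot\partial_nh=\nabla\cdot h=0$.

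The given patch lies in a level set of a function $\varphi$, which is either linear or of the form $|x-x_0|^2/2$. The Hessian of $\varphi$ is a multiple of the identity and $\nabla\cdot h=0$, so $\nabla\varphi\cdot h$ solves (\ref{eq:helm}) in $B_0$. On the patch $\nabla\varphi$ is parallel to $n$, so both Cauchy data of $\nabla\varphi\cdot h$ vanish there. Hence
\begin{equation}\label{eq:pol}
\nabla\varphi\cdot h=0\quad\text{in }B_0.
\end{equation}

There is an analytic point $x_1\in\Gamma$ at which $\tau:=n\times\nabla\varphi\ne0$. Otherwise $\varphi$ would have zero tangential gradient almost everywhere, and would be constant on the connected surface $\Gamma$. That is impossible for a plane, and for a sphere it would make $B$ a ball.

Near $x_1$, the vector $\partial_nh$ is orthogonal to $n$ and, by (\ref{eq:pol}), to $\nabla\varphi$. Thus $\partial_nh=a\tau$ for a scalar function $a$, and on $\Gamma$
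\[
\nabla\times h=n\times\partial_nh=-a\nabla_\Gamma\varphi.
\]
The surface curl of this tangential field is $n\cdot\nabla\times\nabla\times h=-\lambda\,n\cdot h=0$. Therefore $\nabla_\Gamma a\times\nabla_\Gamma\varphi=0$, and $a$ is a function of $\varphi$ alone near $x_1$.

By Lemma~\ref{l:analytic}, this function is holomorphic in a fixed disc about $\varphi(x_1)$ and is bounded there by $CN(p)$. Require its first $m$ Taylor coefficients to vanish, which imposes $m$ linear conditions on $p$. By Schwarz's lemma, the Cauchy data $(0,a\tau)$ of $h$ are then at most $C2^{-m}N(p)$ on a fixed smaller patch. By (F2), the fields $h$ and $E_1-E_2=\sigma^{-1}\nabla\times h$ are at most $C2^{-\theta m}N(p)$ on a fixed ball in $B_0$ near $x_1$.

Lemmas~\ref{l:prop} and~\ref{l:geom} carry this bound, with a smaller $\theta$, to the outer half ball of each patch $F_i$. From there $W$ extends holomorphically across $F_i$, by Lemma~\ref{l:analytic} applied to each object. So (F1) gives $|W|_*\le C2^{-\theta m}N(p)$, with $C$ and $\theta$ independent of $m$. Taking $m$ to be a large multiple of $k$ proves the lemma, and completes the proof of Theorem~\ref{t:main}.
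\end{proof}

\end{document}
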